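\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}

\title[A short proof of the Bernicot--Torres estimates]
{A short proof of the Bernicot--Torres Sobolev estimates, for all positive smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernicot and Torres proved that bilinear pseudodifferential operators with symbols in $BS^0_{1,1;\pi/4}$ map $W^{s,p}\times W^{s,q}$ to $W^{s,t}$, for $s>0$ if the operator is modulation invariant and for $s>1/2$ in general. Their proof depends on the boundedness of multipliers of bilinear Hilbert transform type. We give one short proof of both results. Its deepest inputs are the Littlewood--Paley and Fefferman--Stein inequalities. It also removes the restriction $s>1/2$, which answers a question from their paper.
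\end{abstract}

\maketitle

\section{Introduction}

The class $BS^0_{1,1;\pi/4}$ consists of the smooth functions $\sigma$ on $\R^3$ such that
\begin{equation}\label{class}
|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma\sigma(x,\xi,\eta)|
\le C_{\alpha\beta\gamma}(1+|\xi-\eta|)^{\alpha-\beta-\gamma}
\qquad(\alpha,\beta,\gamma\ge0).
\end{equation}
For Schwartz functions $f,g\in\cS(\R)$, with $\widehat f(\xi)=\int f(y)e^{-iy\xi}\,dy$, put
\[
T_\sigma(f,g)(x)=\iint\sigma(x,\xi,\eta)\,\widehat f(\xi)\,\widehat g(\eta)\,e^{ix(\xi+\eta)}\,d\xi\,d\eta .
\]
We write $\|f\|_{W^{s,r}}=\|(1-\partial^2)^{s/2}f\|_r$. Throughout the paper,
\[
1<p,q,t<\infty,\qquad \frac1p+\frac1q=\frac1t,\qquad \frac1t+\frac1{t'}=1 .
\]

\begin{theorem}
If $\sigma\in BS^0_{1,1;\pi/4}$ and $s>0$, then $T_\sigma$ extends to a bounded operator from $W^{s,p}\times W^{s,q}$ to $W^{s,t}$. More precisely, for every $\varepsilon>0$ there is a constant $C$ such that, for $f,g\in\cS$,
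\begin{equation}\label{main}
\|T_\sigma(f,g)\|_{W^{s,t}}\le C\bigl(\|f\|_{W^{s,p}}\|g\|_{W^{\varepsilon,q}}+\|f\|_{W^{\varepsilon,p}}\|g\|_{W^{s,q}}\bigr).
\end{equation}
\end{theorem}

\subsection*{Previous results}
Bernicot and Torres proved the first assertion in two cases:
\begin{itemize}
\item for $s>0$, when $\sigma(x,\xi,\eta)=\tau(x,\xi-\eta)$ with $\tau\in S^0_{1,1}$ \cite[Theorem 3.1]{BT};
\item for $s>1/2$, when $\sigma$ is any symbol satisfying \eqref{class} \cite[Theorem 3.3]{BT}.
\end{itemize}
The symbols in the first case, called modulation invariant, also satisfy \eqref{class}. Bernicot and Torres showed that the bound fails for $s=0$ \cite[Proposition 2.1]{BT}, and left open whether the threshold $1/2$ is optimal \cite[Remark 3.4]{BT}. I know of no other proof of these theorems and of no later improvement.

Their proof reduces $\sigma$ to elementary symbols, decomposes the coefficients of those symbols in frequency, and arrives at five model sums. These are estimated using randomization, a vector-valued extension theorem of Grafakos and Martell, and bounds for bilinear multipliers singular along the line $\xi=\eta$. The last ingredient rests on the time-frequency analysis that Lacey and Thiele \cite{LT} developed for the bilinear Hilbert transform.

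\subsection*{What is new}
The proof below needs none of these steps, and it treats both cases at once. The range $0<s\le1/2$ for general symbols and the refinement \eqref{main} come at no extra cost.

The idea is that no cancellation between scales is needed near the singular line. That line matters only when $f$ and $g$ have comparable frequencies, say about $2^k$. Only $O(k+1)$ dyadic strips $|\xi-\eta|\approx2^j$ then occur. We bound each strip separately and use the triangle inequality. The resulting factor $k+1$ is harmless: one input pays for the $s$ derivatives of the output, and the other still supplies a factor $2^{-k\varepsilon}$. The bound for a strip does not depend on its length, and this is what saves the half derivative.

The tools themselves are classical. We use Bony's decomposition \cite{Bony} and the summation argument from Meyer's treatment of $S^0_{1,1}$ \cite{Meyer} (Lemma~\ref{sum}). The single-strip bound, Lemma~\ref{strip}(a), can be deduced from a general theorem of Kato, Miyachi and Tomita \cite[Theorem 1.4]{KMT}; see also Bernicot and Shrivastava \cite{BS} for related bounds when $p,q,t'\ge2$. We prove it directly, by adapting Hwang's proof of the Calder\'on--Vaillancourt theorem \cite{Hwang}.

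\subsection*{Notation and standard facts}
Fix a smooth $\varphi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\varphi_k(\xi)=\varphi(2^{-k}\xi)$ for $k\ge0$, $\varphi_k=0$ for $k<0$, and $\psi_k=\varphi_k-\varphi_{k-1}$. For $k\ge1$, $\psi_k$ is supported in $2^{k-1}\le|\xi|\le2^{k+1}$. Let $S_k$ and $\Delta_k$ be the Fourier multipliers with symbols $\varphi_k$ and $\psi_k$.

Let $M$ be the Hardy--Littlewood maximal operator. Recall that $|K|*|f|\lesssim Mf$, uniformly in $R>0$, if $|K(y)|\lesssim R(1+R^2y^2)^{-1}$. We quote two textbook theorems, the Littlewood--Paley characterization of Sobolev spaces \cite{Triebel} and the Fefferman--Stein inequality \cite{FS}. For $1<r<\infty$ and $s\in\R$,
\begin{align}
\|f\|_{W^{s,r}}&\approx\|(2^{ks}\Delta_kf)_{k\ge0}\|_{L^r(\ell^2)},\tag{LP}\\
\|(Mf_k)_k\|_{L^r(\ell^2)}&\lesssim\|(f_k)_k\|_{L^r(\ell^2)}.\tag{FS}
\end{align}
In particular, $\|\Delta_kf\|_r\lesssim2^{-ks}\|f\|_{W^{s,r}}$.

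\section{One strip}

\begin{lemma}\label{strip}
Let $R>0$. Let $a(x,\xi,\eta)$ be smooth, vanish for $|\xi-\eta|>2R$, and satisfy
$|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma a|\le A_{\alpha\beta\gamma}R^{\alpha-\beta-\gamma}$
for all $\alpha,\beta,\gamma$. Then, for $f,g\in\cS$:
\begin{enumerate}
\item[(a)] $\|T_a(f,g)\|_t\lesssim\|f\|_p\|g\|_q$;
\item[(b)] if $a$ also vanishes for $|\xi|>16R$, then $|T_a(f,g)|\lesssim Mf\cdot Mg$.
\end{enumerate}
The constants depend only on $p$, $q$ and finitely many $A_{\alpha\beta\gamma}$.
\end{lemma}

\begin{proof}
Replacing $a,f,g$ by $a(x/R,R\xi,R\eta)$, $f(\cdot/R)$, $g(\cdot/R)$, we may assume that $R=1$. For $\omega\in L^1\cap L^2$ define
\[
V_\omega f(x,\xi)=\int f(y)\,\omega(x-y)\,e^{-iy\xi}\,dy .
\]
Then $|V_\omega f(x,\xi)|\le(|\omega|*|f|)(x)$, and $\int|V_\omega f(x,\xi)|^2d\xi=2\pi(|\omega|^2*|f|^2)(x)$ by Plancherel's theorem. Young's inequality, in $L^r$ and in $L^{r/2}$ respectively, gives
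\begin{equation}\label{window}
\|V_\omega f\|_{L^r_x(L^\infty_\xi)}\lesssim\|f\|_r\quad(r\ge1),
\qquad
\|V_\omega f\|_{L^r_x(L^2_\xi)}\lesssim\|f\|_r\quad(r\ge2).
\end{equation}

Let $w(y)=(1+y^2)^{-1}$. Then $e^{ix\xi}\widehat f(\xi)=(1-\partial_\xi^2)\bigl(e^{ix\xi}V_wf(x,\xi)\bigr)$, and likewise for $g$. The functions $V_wf$, $V_wg$ and all their derivatives decay rapidly in the frequency variable, uniformly in $x$. This justifies the integrations by parts and the use of Fubini's theorem below. Integrating by parts in $\xi$ and $\eta$, we get
\begin{equation}\label{rep}
T_a(f,g)(x)=\iint e^{ix(\xi+\eta)}B(x,\xi,\eta)\,d\xi\,d\eta,
\qquad B=b(x,\xi,\eta)\,V_wf(x,\xi)\,V_wg(x,\eta),
\end{equation}
where $b=(1-\partial_\xi^2)(1-\partial_\eta^2)a$. Both $b$ and $\partial_xb$ are bounded and vanish off the support of $a$. Hence $|B|\lesssim Mf(x)Mg(x)$. In case (b) the integral in \eqref{rep} runs over a fixed bounded set, so (b) follows.

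For (a), let $h\in\cS$ and $E(x)=e^{-x}\mathbf 1_{x>0}$. By the fundamental theorem of calculus,
\[
B(y,\xi,\eta)=\int E(x-y)\,(B-\partial_xB)(x,\xi,\eta)\,dx .
\]
Multiply by $h(y)e^{iy(\xi+\eta)}$ and integrate in $y,\xi,\eta$. By \eqref{rep},
\[
\int T_a(f,g)\,h=\iiint(B-\partial_xB)(x,\xi,\eta)\,V_Eh(x,-\xi-\eta)\,dx\,d\xi\,d\eta .
\]
Put $F=|V_wf|+|V_{w'}f|$, $G=|V_wg|+|V_{w'}g|$ and $H=|V_Eh|$. Since $\partial_xV_w=V_{w'}$, the substitution $\eta=\xi+\zeta$ gives
\begin{equation}\label{tri}
\Bigl|\int T_a(f,g)\,h\Bigr|\lesssim\int_{-2}^{2}\iint F(x,\xi)\,G(x,\xi+\zeta)\,H(x,-2\xi-\zeta)\,d\xi\,dx\,d\zeta .
\end{equation}
Because $1/p+1/q+1/t'=1$, at least two of the exponents $p,q,t'$ are at least $2$. Apply H\"older's inequality in $\xi$, with the two corresponding functions among $F,G,H$ in $L^2$ and the third in $L^\infty$. Then apply H\"older's inequality in $x$ with exponents $p,q,t'$. By \eqref{window}, the right side of \eqref{tri} is $\lesssim\|f\|_p\|g\|_q\|h\|_{t'}$. Duality gives (a).
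\end{proof}

\section{Proof of the theorem}

Fix $\sigma$, $s>0$, $\varepsilon>0$ and an integer $N>s$. Write $T=T_\sigma$ and
\[
[u]_k=|u|+2^{-kN}|u^{(N)}| .
\]
All implicit constants are independent of the indices $j,k,l$. We first add up the strips.

\begin{lemma}\label{band}
Let $k\ge0$, and let $f,g\in\cS$ have Fourier transforms supported in $[-2^{k+1},2^{k+1}]$. Then:
\begin{enumerate}
\item[(a)] $\|[T(f,g)]_k\|_t\lesssim(k+1)\|f\|_p\|g\|_q$;
\item[(b)] if the supports of $\widehat f$ and $\widehat g$ are at distance at least $2^{k-2}$, then $[T(f,g)]_k\lesssim Mf\cdot Mg$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le k+2$ let $a_j=\sigma(x,\xi,\eta)\,\psi_j(\xi-\eta)\,\varphi_{k+1}(\xi)$. These symbols add up to $\sigma$ on the support of $\widehat f(\xi)\widehat g(\eta)$. With $D=2^{-k}(\partial_x+i\xi+i\eta)$, differentiation under the integral gives
\[
2^{-km}\partial_x^mT(f,g)=\sum_{j=0}^{k+2}T_{D^ma_j}(f,g),\qquad m\in\{0,N\}.
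\]
On the support of $a_j$ we have $1+|\xi-\eta|\approx2^j$ and $|\xi|+|\eta|\lesssim2^k$. Also $2^{-k}\le4\cdot2^{-j}$. By \eqref{class} and the Leibniz rule, $a_j$ therefore satisfies the hypotheses of Lemma~\ref{strip} with $R=2^j$ and uniform constants. For the same reasons, this property is preserved by $2^{-k}\partial_x$ and by multiplication by $2^{-k}(\xi+\eta)$. So it holds for $D^ma_j$. Applying Lemma~\ref{strip}(a) to each of the $k+3$ terms proves (a).

In case (b), the terms with $j\le k-3$ vanish because of the factor $\psi_j(\xi-\eta)$. At most five terms remain. Their symbols are supported in $|\xi|\le2^{k+2}\le16\cdot2^j$, so Lemma~\ref{strip}(b) applies to each.
\end{proof}

\begin{lemma}\label{sum}
For any finite sequence $u_0,u_1,\dots$ of smooth functions that are bounded together with their derivatives,
\[
\Bigl\|\sum_ku_k\Bigr\|_{W^{s,t}}\lesssim\bigl\|(2^{ks}[u_k]_k)_k\bigr\|_{L^t(\ell^2)}\le\sum_k2^{ks}\|[u_k]_k\|_t .
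\]
\end{lemma}

\begin{proof}
For $l\le k$ we use $|\Delta_lu_k|\lesssim Mu_k$. For $l>k$ we write $\psi_l(\xi)=2^{-lN}\chi(2^{-l}\xi)(i\xi)^N$, where $\chi(\xi)=(\varphi(\xi)-\varphi(2\xi))/(i\xi)^N$ belongs to $C_c^\infty$. This gives $|\Delta_lu_k|\lesssim2^{-lN}M(u_k^{(N)})$. In both cases,
\[
2^{ls}|\Delta_lu_k|\lesssim2^{-\delta|l-k|}M(2^{ks}[u_k]_k),\qquad\delta=\min(s,N-s)>0 .
\]
The first inequality now follows from (LP), Young's inequality $\ell^1*\ell^2\subset\ell^2$, and (FS). The second is the triangle inequality.
\end{proof}

\begin{proof}[Proof of the theorem]
Suppose first that $\widehat f,\widehat g\in C_c^\infty$. Telescoping the sequence $T(S_kf,S_kg)$ gives the finite sum $T(f,g)=\sum_{k\ge0}(u_k+v_k+\tilde u_k+\tilde v_k)$, where
\begin{align*}
u_k&=T(\Delta_kf,\,S_{k-3}g), & v_k&=T(\Delta_kf,\,(\Delta_k+\Delta_{k-1}+\Delta_{k-2})g),\\
\tilde u_k&=T(S_{k-3}f,\,\Delta_kg), & \tilde v_k&=T((\Delta_{k-1}+\Delta_{k-2})f,\,\Delta_kg).
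\end{align*}

We have $u_k=0$ for $k<3$. For $k\ge3$, the two inputs of $u_k$ have frequencies $|\xi|\ge2^{k-1}$ and $|\eta|\le2^{k-2}$. Since $|S_{k-3}g|\lesssim Mg$, Lemma~\ref{band}(b) gives $[u_k]_k\lesssim M(\Delta_kf)\,M(Mg)$. By Lemma~\ref{sum}, H\"older's inequality, (FS) and (LP),
\[
\Bigl\|\sum_ku_k\Bigr\|_{W^{s,t}}\lesssim\bigl\|(2^{ks}M\Delta_kf)_k\bigr\|_{L^p(\ell^2)}\,\|M(Mg)\|_q\lesssim\|f\|_{W^{s,p}}\|g\|_q .
\]
By Lemma~\ref{sum} and Lemma~\ref{band}(a),
\[
\Bigl\|\sum_kv_k\Bigr\|_{W^{s,t}}\lesssim\sum_{k\ge0}2^{ks}(k+1)\cdot2^{-ks}\|f\|_{W^{s,p}}\cdot2^{-k\varepsilon}\|g\|_{W^{\varepsilon,q}}\lesssim\|f\|_{W^{s,p}}\|g\|_{W^{\varepsilon,q}} .
\]
The same two estimates, with $(f,p)$ and $(g,q)$ interchanged, hold for $\sum\tilde u_k$ and $\sum\tilde v_k$. Since $W^{\varepsilon,r}\subset L^r$, this proves \eqref{main}.

For general $f,g\in\cS$, we have $S_nf\to f$ and $S_ng\to g$ in $\cS$. Then $T(S_nf,S_ng)$ is a Cauchy sequence in $W^{s,t}$, and it converges uniformly to $T(f,g)$ because $\sigma$ is bounded. So \eqref{main} holds on $\cS\times\cS$. Taking $\varepsilon=s$ and using the density of $\cS$ gives the bounded extension.
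\end{proof}

\section{Sharpness}

Neither $s$ nor $\varepsilon$ can be taken equal to $0$ in the theorem. For $s$ this is \cite[Proposition 2.1]{BT}, which gives a symbol $\sigma=\tau(x,\xi-\eta)$ satisfying \eqref{class} such that $T_\sigma$ is not bounded from $L^p\times L^q$ to $L^t$.

For $\varepsilon$, take the same symbol and let $e_\lambda(x)=e^{i\lambda x}$. If $f,g\in\cS$, then $T_\sigma(f,g)\in\cS$ and $T_\sigma(e_\lambda f,e_\lambda g)=e_{2\lambda}T_\sigma(f,g)$. For $u\in\cS$, the functions $\lambda^{-s}(1+(\xi+\lambda)^2)^{s/2}\,\widehat u(\xi)$ tend to $\widehat u$ in $\cS$ as $\lambda\to\infty$. Hence $\lambda^{-s}\|e_\lambda u\|_{W^{s,r}}\to\|u\|_r$. If \eqref{main} held with $\varepsilon=0$, we could apply it to $e_\lambda f$ and $e_\lambda g$, divide by $\lambda^s$ and let $\lambda\to\infty$. This would give $\|T_\sigma(f,g)\|_t\lesssim\|f\|_p\|g\|_q$, a contradiction.

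\end{document}
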